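# Isolation, sobriety and left–right symmetry fail for the Ziegler spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two von Neumann regular rings in ZFC. The first is simple and not artinian, yet has exactly one indecomposable pure-injective left module. So the isolation condition fails, and the Cantor–Bendixson rank of the Ziegler spectrum need not equal the Krull–Gabriel dimension. The second has a Ziegler spectrum that is not sober. Its left and right spectra are not homeomorphic, even after topologically indistinguishable points are identified.

## 1. Introduction

Definable additive categories, small abelian categories and locally coherent Grothendieck categories are three descriptions of the same structure, and this structure carries a duality [P12]. The associated space is the Ziegler spectrum [Z]. Its points are the indecomposable pure-injectives, and its open sets correspond to the Serre subcategories of the abelian category. Three long-standing questions ask how faithfully the points reflect that category.

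1. **Isolation.** Is every isolated point of a closed set isolated there by a minimal pair, that is, by a simple object of the corresponding abelian category? This *isolation condition* implies that Cantor–Bendixson rank equals Krull–Gabriel dimension [P09, 5.3.60]. It holds for countable rings by Ziegler's work, and also in the absence of superdecomposable pure-injectives; see [P09, §5.3]. Even whether closed points are always endofinite is recorded as open in [HPS, §2.4].

2. **Sobriety.** Does every irreducible closed set have a generic point (not necessarily unique)? This holds for countable rings [H], Prüfer domains [G] and serial rings [GP].

3. **Symmetry.** Are the left and right spectra of a ring homeomorphic? Herzog proved that their lattices of open sets are isomorphic [H]. The question is recorded as open in [Po, 5.11], even for the $T_0$-quotients.

We answer all three negatively. Write $\mathfrak c=2^{\aleph_0}$. "Regular" means von Neumann regular.

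**Theorem A.** There is a simple, regular, non-artinian ring $R$ of cardinality $\mathfrak c$ with exactly one indecomposable pure-injective left module up to isomorphism. Every left ideal of $R$ is countably generated, and $R$ has at least $\mathfrak c$ non-isomorphic simple right modules.

**Theorem B.** There is a prime regular ring $S$ that has a faithful uniform left module but no faithful uniform right module.

**Corollary.**

1. The isolation condition fails for $R$. Its left spectrum has Cantor–Bendixson rank $0$, while its Krull–Gabriel dimension is undefined. The unique point is closed but not endofinite. The left and right spectra of $R$ have different cardinalities.
2. The right spectrum of $S$ is irreducible and has no generic point. The $T_0$-quotients of the left and right spectra of $S$ are not homeomorphic.

*Proof.* Over a regular ring, pure-injective means injective. The abelian category of pp-pairs is the category of finitely generated projective modules on the other side [P09, 10.2.38].

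For $R$ this category has no simple object. Also, $R$ contains a system of $2^n\times2^n$ matrix units for every $n$ (see §3), so no nonzero module is endofinite. Non-isomorphic simple right modules have non-isomorphic injective hulls. This gives (1).

The sets $\{E:eE\ne0\}$, for nonzero idempotents $e\in S$, form a basis of nonempty open sets, and similarly on the right. Each depends only on $SeS$. So primeness makes both spectra irreducible, and a point is dense exactly when it is faithful. By Theorem B, the left spectrum has a dense point and the right spectrum does not. ∎

**Sources of the methods.** Theorem A is an algebraic relative of Naimark's problem for C\*-algebras. That problem was solved under $\diamondsuit$ by Akemann and Weaver [AW], and recently in ZFC by Tanaka [T] and by a construction of OpenAI described in [M, §9.4.4]. From this work I take the plan of identifying irreducible representations transfinitely, by adjoining trace-preserving intertwiners between decreasing sequences while keeping each representation countably determined. Here one must also eliminate uniform modules without socle, and simple modules with large endomorphism rings. Theorem B strengthens the existence of prime non-primitive regular rings [D], and its combinatorial lemma is a variant of Shelah's black box. No result from these works is used in the proofs.

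Sections 2–4 prove Theorem A. Section 5 proves Theorem B and is independent of them.

## 2. Generic isomorphisms

In §§2–4, $k$ is the algebraic closure of $\mathbb F_2$.

### Dimension functions

For a set $\Sigma$ of variables, let $\mathrm{Ab}(\Sigma)$ be the abelian category of pp-pairs for left modules over the free algebra $k\langle\Sigma\rangle$ [P12, §2]. Let $V$ denote the forgetful functor, an object of this category. Every object is a subquotient of some $V^n$. The subobjects of $V^n$ are given by pp formulas, that is, projections of finite homogeneous linear systems. Evaluation at a module is exact.

A nonzero finite-dimensional module $M$ gives a function $\delta_M(X)=\dim X(M)/\dim M$ on objects. A *dimension function* $\delta$ is an element of the pointwise closure of the set of these functions. Dimension functions are additive on exact sequences and form a compact space. Put
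$$\mathcal A=\mathrm{Ab}(\Sigma)/\{X:\delta(X)=0\}.$$
Every nonzero object of $\mathcal A$ has positive dimension.

An extension of $\delta$ to more variables gives an exact faithful functor $\mathcal A\to\mathcal A'$. Objects, subobjects and morphisms from $\mathcal A$ are called *old*. We keep the letter $\delta$ for the extension.

### Flags and profiles

A *pair of flags* in $\mathcal A$ consists of chains
$$V=F_0\supseteq F_1\supseteq\cdots,\qquad V=G_0\supseteq G_1\supseteq\cdots,\qquad \delta(F_j)=\delta(G_j)=s_j\to0 .$$
We require either that all $s_j>0$, or that $s_1=0$ (the *trivial pair*). Put $E_j=F_j\oplus G_j\subseteq V^2$. Inside $V^2$, we place $F_j$ in the first coordinate and $G_j$ in the second. We write $E_j^m=E_j\otimes k^m$.

A *profile* in $k^m$ is a chain of subspaces $U=(U_0\subseteq U_1\subseteq\cdots)$. Put
$$W_U=\sum_jE_j\otimes U_j\subseteq V^2\otimes k^m,\qquad c(U)=\tfrac12\delta(W_U).$$
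Choose a basis $(e_i)$ adapted to $U$, and let $j(i)$ be the least $j$ with $e_i\in U_j$. If there is none, put $j(i)=\infty$, with $E_\infty=0$ and $s_\infty=0$. Then $W_U=\bigoplus E_{j(i)}\otimes e_i$ and $c(U)=\sum s_{j(i)}$.

Any two profiles have a common adapted basis. Hence $U\mapsto W_U$ preserves sums and intersections, and $c$ is modular. For $X\subseteq V^2\otimes k^m$ in $\mathcal A$, the function
$$f_X(U)=\delta(X\cap W_U)-c(U)$$
is therefore supermodular: $f_X(U+U')+f_X(U\cap U')\ge f_X(U)+f_X(U')$. Call $U$ *$\varepsilon$-optimal* if $f_X(U)\ge\sup f_X-\varepsilon$.

**Lemma 2.1.** The function $f_X$ has a largest maximiser $U^+$ and a smallest maximiser $U^-$. For each $j$ there is $\varepsilon>0$ such that every $\varepsilon$-optimal $U$ satisfies $U_j^-\subseteq U_j\subseteq U_j^+$.

*Proof.* The sum of an $\varepsilon$-optimal and an $\varepsilon'$-optimal profile is $(\varepsilon+\varepsilon')$-optimal. Fix $j$. The largest value of $\dim U_j$ on $\varepsilon$-optimal profiles is constant on some interval $0<\varepsilon\le2\varepsilon_j$. Taking sums gives a subspace $U_j^+$ that contains $U_j$ for every $\varepsilon_j$-optimal $U$, and that equals $U_j$ for profiles arbitrarily close to optimal.

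Taking finite sums again, for every $J$ there are profiles arbitrarily close to optimal that agree with $U^+$ in places $j\le J$. So $U^+$ is a profile. Two profiles agreeing in those places have values of $f_X$ within $3ms_{J+1}$, so $U^+$ is a maximiser. For $U^-$, use intersections. ∎

**Proposition 2.2.** Given a pair of flags and a new variable $t$, with graph $\Gamma\subseteq V^2$, there is a unique extension of $\delta$ to $\Sigma\cup\{t\}$ such that $tF_j\subseteq G_j$ for all $j$ and
$$\delta(X\cap\Gamma^m)=\max_Uf_X(U)\qquad\text{for all old }X\subseteq V^2\otimes k^m.\tag{1}$$

We call this the *generic extension*.

*Proof.* After introducing extra unknowns, every pp formula takes the form $\pi(X\cap\Gamma^m)$, with $X$ old and $\pi$ a coordinate projection. Its dimension is $\delta(X\cap\Gamma^m)-\delta(X\cap\ker\pi\cap\Gamma^m)$. This gives uniqueness.

If $tF_j\subseteq G_j$ for all $j$, then $\Gamma^m\cap W_U$ has codimension $c(U)$ in $W_U$. So "$\ge$" in (1) is automatic.

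Represent the flags by nested formulas. Fix $\varepsilon>0$, an integer $J$, finitely many old objects and finitely many $X$. By compactness it suffices to find a finite-dimensional module $M$ with an operator $t$ such that:

- $\delta_M$ is within $\varepsilon$ of $\delta$ on the given old objects;
- $tF_j\subseteq G_j$ for $j\le J$;
- $\delta_M(X\cap\Gamma^m)\le\max f_X+\varepsilon$ for the given $X$.

Let $\mathbb F_q$ contain the coefficients of all these formulas. For each $m$ that occurs, let $\mathcal U$ be the finite set of $\mathbb F_q$-rational profiles that are constant from place $J$ on. Choose $M$ approximating $\delta$ closely on the given objects, on $G_0,\dots,G_J$, and on all $X\cap W_U$ with $U\in\mathcal U$. The finitely many relevant matrices lie over a finite extension of $\mathbb F_q$. Restriction of scalars and direct powers preserve the ratios in question. So we may compute with an $\mathbb F_q$-space $M$ of arbitrarily large dimension $N$, and extend scalars to $k$ at the end.

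Choose $t$ uniformly at random among the linear maps with $tF_j\subseteq G_j$ for $j\le J$. For the rest of this proof set $F_{J+1}=0$. Given $u\in M^m$ and $j\le J$, let $U_j$ be the least subspace with $u\in M\otimes U_j+F_{j+1}^m$. This defines $U\in\mathcal U$.

In an adapted basis, $u=\sum u_i\otimes e_i$ with $u_i\in F_{j(i)}$, and the $u_i$ with $j(i)=j$ are linearly independent modulo $F_{j+1}$. Hence the $tu_i$ are independent and uniformly distributed in $G_{j(i)}$. A given pair $(u,v)$ therefore lies in $\Gamma^m$ with probability $q^{-\sum\dim G_{j(i)}}$ if it lies in $W_U$, and with probability $0$ otherwise. Thus
$$\mathbb E\,|X\cap\Gamma^m|\le\sum_{U\in\mathcal U}q^{\dim(X\cap W_U)-\sum_i\dim G_{j(i)}}.$$
Since $|\mathcal U|$ does not depend on $N$, Markov's inequality gives a suitable $t$ for large $N$. ∎

We record four consequences of (1).

**(G1)** $t$ is an automorphism of $V$, and $tF_j=G_j$. Indeed, $X=V\oplus0$ gives $\ker t=0$.

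**(G2)** $\Gamma$ contains no nonzero old subobject. If $X\subseteq\Gamma$ is old, a maximiser satisfies $\delta(X)=\delta(X\cap W_U)-c(U)$. So $W_U=0$ and $X=0$.

**(G3)** Generic extensions for two pairs of flags in $\mathcal A$ commute. By projection, (1) remains valid with extra unconstrained coordinates. Applying it twice, in either order, gives
$$\delta\big(X\cap(\Gamma^m\oplus\tilde\Gamma^l)\big)=\sup_{U,\tilde U}\big[\delta\big(X\cap(W_U\oplus\tilde W_{\tilde U})\big)-c(U)-\tilde c(\tilde U)\big],$$
and these numbers determine the extension.

**(G4)** If $U$ maximises $f_X$, then $X\cap\Gamma^m\subseteq W_U$ and $W_U=(X\cap W_U)+(\Gamma^m\cap W_U)$. These are the equality cases in
$$\delta(X\cap\Gamma^m)\ge\delta(X\cap W_U\cap\Gamma^m)\ge f_X(U).$$

### New subobjects

Let $Y$ be old, and let $x\subseteq Y$ be a subobject in the generic extension $\mathcal A'$. Write $x=\pi(X\cap\Gamma^m)$, with $X$ and $\pi:X\to Y$ old. For old $w\subseteq Y$, put $X_w=\pi^{-1}w$ and $f_w=f_{X_w}$. Put $y_U=\pi(X\cap W_U)$. Then
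$$f_w(U)=f_0(U)+\delta(w\cap y_U).\tag{2}$$

**Lemma 2.3.** The subobject $x$ contains a largest old subobject $\operatorname{int}(x)$. If $\operatorname{int}(x)=0$, there are $d\ge0$, an old $Z\subseteq V^2\otimes k^d$ and an old $\theta:Z\to Y$ with the following properties, where $y_j=\theta(Z\cap E_j^d)$.

(a) $\ker\theta$ contains no $F_j\otimes p$ or $G_j\otimes p$ with $0\ne p\in k^d$.

(b) For every $J$, each old $w\subseteq Y$ of sufficiently small dimension satisfies one of:

- **(α)** $x\cap w=0$ and $\operatorname{int}(x+w)=w$;
- **(β)** for some $j\ge J$,
$$\delta(\theta^{-1}w\cap E_j^d)\ge s_j>0,\quad x\cap w\subseteq\theta(\theta^{-1}w\cap E_j^d\cap\Gamma^d),\quad \operatorname{int}(x+w)\subseteq w+y_j .$$

*Proof.* Let $U^w$ be the largest maximiser of $f_w$. We first show that the largest old subobject of $x+w$ exists and is
$$\operatorname{int}(x+w)=w+y_{U^w}.\tag{3}$$
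By (G4), $X\cap W_{U^w}\subseteq X_w+(X\cap\Gamma^m)$, so $y_{U^w}\subseteq w+x$.

Conversely, let $w\subseteq w'\subseteq x+w$ with $w'$ old. Then $(x\cap w')/(x\cap w)\cong w'/w$, so (1) gives $\max f_{w'}=\max f_w+\delta(w'/w)$. By (2), a maximiser $U$ of $f_{w'}$ must then maximise $f_w$ and satisfy $w'=w+(w'\cap y_U)$. Hence $w'\subseteq w+y_{U^w}$. This proves (3).

Now suppose $\operatorname{int}(x)=0$, and put $W=W_{U^0}$. By (3), $\pi(X\cap W)=0$, so $\pi$ extends to $X+W$, vanishing on $W$. Let $U^0$ be constant from place $j_0$ on, and choose coordinates with $k^m=U^0_{j_0}\oplus k^d$. Let $\theta$ be the restriction of the extended map to $Z=(X+W)\cap(V^2\otimes k^d)$.

A profile containing $U^0$ and agreeing with it through place $j_0$ has the form $U=U^0\oplus U'$, with $U'$ a profile in $k^d$. Projecting $W_U=W\oplus W_{U'}$ onto $W_{U'}$ gives
$$f_w(U)-f_w(U^0)=\delta(\theta^{-1}w\cap W_{U'})-c(U'),\qquad y_U=\theta(Z\cap W_{U'}).\tag{4}$$

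If (a) failed, it would fail for some $j>j_0$. Let $U'$ jump from $0$ to $kp$ at place $j$. By (4), $U^0\oplus U'$ would be a larger maximiser of $f_0$. This proves (a).

By (2) and supermodularity,
$$f_w(U^w+U^0)-f_w(U^w)\ge f_0(U^w+U^0)-f_0(U^w)\ge f_0(U^0)-f_0(U^w\cap U^0)\ge0 .$$
So $U^w\supseteq U^0$. By (2), $U^w$ is also $\delta(w)$-optimal for $f_0$. For small $w$, Lemma 2.1 therefore gives $U^w=U^0\oplus U'$, with $U'$ zero through place $\max(J,j_0)$.

If $U'=0$, then (3) and (G4) give (α). Otherwise let $j$ be the first nonzero place of $U'$. The pair is then nontrivial, since (a) forces $d=0$ for the trivial pair. We have $W_{U'}\subseteq E_j^d$ and $c(U')\ge s_j>0$. The three assertions of (β) now follow from (4), (G4) and (3). ∎

Near the top of $Y$ the situation is simpler.

**Lemma 2.4.** For every $x\subseteq Y$ as above there are an old $h\subseteq Y$ and $\varepsilon>0$ such that $x+w=h+w$ for all old $w$ with $\delta(Y/w)<\varepsilon$.

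*Proof.* Let $U^-$ be the smallest maximiser of $f_X$, and put $h=y_{U^-}$. By (G4), $x\subseteq h$. The function $f_X(U)-f_w(U)=\delta((y_U+w)/w)$ increases with $U$ and is at most $\delta(Y/w)$.

If $\delta(Y/w)$ is small, every maximiser of $f_w$ contains $U^-$, by Lemma 2.1 and because $U^-$ is eventually constant. By monotonicity, $U^-$ then maximises $f_w$ too. Applying (1) to $X$ and $X_w$ gives $\delta((x+w)/w)=\delta((h+w)/w)$. ∎

## 3. Preservation theorems

Let $\Sigma_0$ be the set of matrix units of the algebras in the unital chain $M_2(k)\subset M_4(k)\subset\cdots$. Let the units of size at most $2^N$ act naturally on $k^{2^N}$, and the others as zero. A formula involving only units of size at most $2^n$ defines a space of the form $X\otimes k^{2^{N-n}}$. So letting $N\to\infty$ gives a dimension function with dyadic rational values.

From now on all dimension functions extend this one. The first diagonal matrix units give subobjects $V=V_0\supset V_1\supset\cdots$ with $V\cong V_n^{2^n}$.

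### Germs

We work in $\mathrm{Pro}(\mathcal A)$, the opposite of the locally coherent Grothendieck category $\mathrm{Ind}(\mathcal A^{\rm op})$. Cofiltered limits in it are exact.

A *germ* in $Y\in\mathcal A$ is a subobject of $Y$ in $\mathrm{Pro}(\mathcal A)$. It is the intersection of its *neighbourhoods*, the subobjects of $Y$ in $\mathcal A$ that contain it. Thus germs in $Y$ correspond to filters of subobjects. Germs are dual to finitely generated objects, which gives the following standard facts.

- *Compactness.* If the intersection of a filtered family of germs in $Y$ lies in a subobject $w\subseteq Y$ from $\mathcal A$, then some member of the family lies in $w$.
- A morphism from a germ to an object of $\mathcal A$ extends to a neighbourhood.
- Every nonzero germ has a simple subobject, and every simple object is a germ.

An extension $\mathcal A\to\mathcal A'$ induces an exact faithful functor on pro-objects that preserves intersections. We denote a germ and its image by the same letter.

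A germ is *null* if it has neighbourhoods of arbitrarily small dimension. Every simple germ $T\subseteq Y$ is null. Indeed, $Y$ has a finite filtration with factors of dimension at most $2^{-n}$, and $T$ embeds in one factor. This embedding extends to a neighbourhood, and by compactness it is injective on a smaller one.

A germ $T$ is *absolutely simple* if it is simple and $\operatorname{End}T=k$. Equivalently, $T\neq0$ and every subobject of $T^2$ is $T\otimes P$ for a subspace $P\subseteq k^2$. An old germ that is absolutely simple over $\mathcal A'$ is so over $\mathcal A$. Since $k$ is algebraically closed, a simple germ that is not absolutely simple has an infinite-dimensional endomorphism algebra.

If a $k$-algebra $D$ acts on $T\ne0$, we call $T$ *$D$-simple* when $0$ and $T$ are its only $D$-invariant subobjects.

### Admissible pairs

A pair of flags determines germs $F=\bigcap F_j$ and $G=\bigcap G_j$. They become isomorphic in the generic extension.

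**Definition.** The pair is *evasive* over $\mathcal A$ if, for every $d\ge1$, each $Z\subseteq V^2\otimes k^d$ in $\mathcal A$ either contains $F\otimes p$ or $G\otimes p$ for some $p\neq0$, or satisfies $\delta(Z\cap E_j^d)=o(s_j)$. It is *admissible* if it is evasive and one of the following holds.

- **(I)** $F$ and $G$ are absolutely simple and not isomorphic.
- **(II)** Neither $F$ nor $G$ has an absolutely simple quotient.

The trivial pair is admissible. Call two pairs *separated* if one of them is trivial, or if their sets of sizes $\{s_j:j\ge1\}$ are subsets of $\{2^{-n^2}:n\ge1\}$ with finite intersection.

**Proposition 3.1.** The generic extension for an admissible pair preserves each of the following properties.

1. An old germ is absolutely simple.
2. An old null germ is $D$-simple, for a given action of an infinite-dimensional division $k$-algebra $D$.
3. An old germ has no absolutely simple quotient.
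4. An old pair of flags, separated from the given pair, is evasive.

*Proof.* We first draw some consequences of Lemma 2.3 for $x\subseteq Y$ with $\operatorname{int}(x)=0$. For the trivial pair, $d=0$ and (α) holds for all small $w$. Otherwise (a) and evasiveness give $\delta(\ker\theta\cap E_j^d)=o(s_j)$. So, for large $J$, case (β) implies
$$s_j\le2\delta(w),\qquad x\cap w\subseteq y_j,\qquad\delta(y_j)\le2ds_j.\tag{5}$$

Each $p\in k^d$ with $F\otimes p\subseteq Z$ gives a morphism $\varphi_p=\theta(-\otimes p):F\to Y$. By (a), $\varphi_p\ne0$ if $p\ne0$. These morphisms form a finite-dimensional space $\Phi_F$. Define $\Phi_G$ in the same way.

By finite-dimensionality, every old germ $T\subseteq Y$ has an old neighbourhood $w_T$ such that any member of $\Phi_F$ or $\Phi_G$ with image in $w_T$ has image in $T$. Applying evasiveness to $\theta^{-1}w_T$ gives:

$(*)$ If $\operatorname{Hom}(F,T)=\operatorname{Hom}(G,T)=0$ over $\mathcal A$, then (α) holds for all sufficiently small old $w\subseteq w_T$.

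**Proof of 1.** Let $T$ be absolutely simple. It suffices to show that $x\cap T^2=\operatorname{int}(x)\cap T^2$ for each subobject $x$ in $\mathcal A'$ of an old object containing $T^2$. Factor out $\operatorname{int}(x)$, and let $N$ be the image of $T^2$. It is a finite direct sum of copies of $T$, so it is null. We must show $x\cap N=0$.

In case (II) this follows from $(*)$.

In case (I), one of $\operatorname{Hom}(F,N)$ and $\operatorname{Hom}(G,N)$ vanishes. Suppose it is the second; the other case is symmetric. The old subobject $\theta^{-1}w_N\cap(F^d\oplus G^d)$ has the form $(F\otimes P)\oplus(G\otimes P')$, and $P'=0$ by the choice of $w_N$. By compactness, $\theta^{-1}w_N\cap E_j^d\subseteq(V\oplus0)^d$ for large $j$. This meets $\Gamma^d$ in zero, by (G1). So both (α) and (β) give $x\cap w=0$ for small old neighbourhoods $w\subseteq w_N$ of $N$.

**Proof of 2.** Let $T\subseteq Y$ be the germ, and let $C\subsetneq T$ be $D$-invariant over $\mathcal A'$. The intersection of the $\operatorname{int}(x)$, over all neighbourhoods $x$ of $C$, is the largest old subobject of $C$. It is $D$-invariant, hence zero. By compactness some neighbourhood $x$ of $C$ has $\operatorname{int}(x)=0$. For the trivial pair, (α) now gives $C=0$. Assume the pair is nontrivial.

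A nonzero $\varphi:F\to T$ spans an infinite-dimensional space $D\varphi$. So we can choose $a_1=1,a_2,\dots,a_r\in D$ such that no nonzero $\varphi:F\to T$ has all $a_i\varphi\in\Phi_F$, and likewise for $G$. Extend the $a_i$ to old morphisms $w_0\to Y$ on a neighbourhood $w_0\subseteq w_T$ of $T$, with $a_1$ the inclusion. Put
$$z_j=\bigcap_ia_i^{-1}(y_j)\subseteq w_0 .$$

We claim $\delta(z_j)=o(s_j)$. Consider the old object
$$Z^*=\{(b_1,\dots,b_r)\in Z^r:\ \theta b_1\in w_0,\ \ \theta b_i=a_i\theta b_1\text{ for all }i\}.$$
Suppose it contains $F\otimes(p_1,\dots,p_r)$. Then $\varphi_{p_1}$ has image in $T$ and $a_i\varphi_{p_1}=\varphi_{p_i}$. So all $p_i=0$, by the choice of the $a_i$. The same holds for $G$. Evasiveness gives $\delta(Z^*\cap E_j^{dr})=o(s_j)$, and this object maps onto $z_j$. The claim follows.

Choose a sufficiently small old neighbourhood $w\subseteq w_0$ of $T$, and put $x^*=w\cap\bigcap_ia_i^{-1}(x)$. Then $C\subseteq x^*$.

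Suppose $x^*\subseteq v\subseteq w_0$, with $v$ old and $\delta(v)\le\delta(w)$. Apply Lemma 2.3(b) to $v^+=\sum_i a_iv$, noting that $a_ix^*\subseteq x\cap v^+$ for all $i$. In case (α), $x^*=0$. In case (β), (5) gives $x^*\subseteq z_j$ and $s_j\le2r\delta(v)$. If $w$ was chosen small enough, $j$ is so large that
$$\delta(z_j)\le s_j/(4r)\le\delta(v)/2.$$
Start with $v=w$ and repeat. We obtain $\delta(x^*)=0$, so $C=0$.

**Proof of 3.** Suppose an old germ $N\subseteq Y$ has an absolutely simple quotient $K$ over $\mathcal A'$. We find one over $\mathcal A$. We can write $K=N/(N\cap x)$ with $x\subseteq Y$ in $\mathcal A'$. Replacing $N$ by its image in $Y/\operatorname{int}(x)$, we may assume $\operatorname{int}(x)=0$.

Take a simple subobject $T\subseteq N$ over $\mathcal A$, with endomorphism algebra $D$. By compactness $T\not\subseteq x$. So the map $q:T\to K$ is onto, and $N\subseteq x+T$.

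Suppose $D\neq k$. By part 2, the kernels of the maps $qa$, for $a\in D$, have zero intersection. By compactness finitely many already do. Then $T\cong K^n$ over $\mathcal A'$ for some $n$, and $D$ embeds in $M_n(k)$. This is impossible, so $T$ is absolutely simple.

For every old neighbourhood $w$ of $T$ we have $N\subseteq\operatorname{int}(x+w)$. In case (II), $(*)$ gives $N=T$. In case (I), Lemma 2.3(b) and exactness of cofiltered limits give
$$N\subseteq T+\bigcap_jy_j=T+\theta\big(Z\cap(F^d\oplus G^d)\big).$$
The right side is a finite sum of absolutely simple germs. In either case $N$ has an absolutely simple quotient over $\mathcal A$.

**Proof of 4.** Mark the data of the other pair with tildes. We may assume that pair is nontrivial. Let $\tilde Z\subseteq V^2\otimes k^e$ in $\mathcal A'$ contain no $\tilde F\otimes p$ or $\tilde G\otimes p$ with $p\neq0$. Put $y=\operatorname{int}(\tilde Z)$ and $x=\tilde Z/y$, and let $w_l$ be the image of $\tilde E_l^e$ modulo $y$. Then
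$$\delta(\tilde Z\cap\tilde E_l^e)\le\delta(y\cap\tilde E_l^e)+\delta(x\cap w_l).$$
The first term is $o(\tilde s_l)$, by evasiveness over $\mathcal A$. By (5), for large $l$ the second term is either zero or at most $2ds_j$ for some $j$ with $s_j\le4e\tilde s_l$. Separation forces such $s_j$ to be $o(\tilde s_l)$. ∎

**Corollary 3.2.** Suppose $\mathcal A'$ is obtained from $\mathcal A$ by a well-ordered sequence of admissible generic extensions, with unions at limits. Then every subobject in $\mathcal A'$ of an old object has a largest old subobject. Properties 1–3 are preserved. So is property 4, for a pair separated from all the pairs used.

*Proof.* Induct on the length. At a limit, each subobject of an old object comes from an earlier stage. This handles interiors and properties 1 and 4.

For property 3, an absolutely simple quotient $N/(N\cap x)$ would already be absolutely simple at the stage of $x$.

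For property 2, a proper $D$-invariant subobject $C$ of $T$ has a neighbourhood $x\not\supseteq T$. Then $C\subseteq\bigcap_{a\in D}a^{-1}(x\cap T)$, and this intersection is zero at the stage of $x$. ∎

## 4. Proof of Theorem A

### Iterations

Fix infinite sets $I_\beta\subseteq\{2^{-n^2}:n\ge1\}$, for $\beta<\mathfrak c$, with pairwise finite intersections. We adjoin variables $t_\beta$ in order. For $A\subseteq\mathfrak c$, let $\mathcal A_A$ be the category belonging to $\Sigma_0\cup\{t_\beta:\beta\in A\}$. "Over $A$" means over $\mathcal A_A$.

Each stage $\beta$ will have a countable support $B_\beta\subseteq\beta$. Call $A$ *closed* if $B_\beta\subseteq A$ for all $\beta\in A$.

In an *iteration*, stage $\beta$ chooses a countable closed $B_\beta\subseteq\beta$ and a pair of flags over $B_\beta$ that is admissible over $\beta$. It then forms the generic extension of $\mathcal A_\beta$. We require that either the pair is trivial and $B_\beta=\emptyset$ (a *trivial stage*), or $s_j\in I_\beta$ for all $j\ge1$. Pairs at distinct stages are therefore separated.

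The next lemma lets us reorder an iteration.

**Lemma 4.1.** Consider an iteration of length $\gamma$. Let $A\subseteq\gamma$ be closed, and let $\beta\in\gamma\setminus A$ satisfy $B_\beta\subseteq A$. Then the pair of stage $\beta$ is admissible over $A$, and $\mathcal A_{A\cup\{\beta\}}$ is the corresponding generic extension of $\mathcal A_A$. Consequently Corollary 3.2 applies to $\mathcal A_A\to\mathcal A_{A'}$ for all closed $A\subseteq A'\subseteq\gamma$.

*Proof.* The last sentence follows from the others by adjoining the elements of $A'\setminus A$ in increasing order.

*Genericity.* By restriction, $t_\beta$ is generic over $A\cap\beta$. Suppose it is generic over $A\cap\alpha$, where $\beta<\alpha\in A$. The pairs of stages $\alpha$ and $\beta$ both lie over $A\cap\alpha$, and $t_\alpha$ is generic over $(A\cap\alpha)\cup\{\beta\}$. By (G3), $t_\beta$ is generic over $A\cap(\alpha+1)$. Formula (1) passes to unions, so $t_\beta$ is generic over $A$.

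*Admissibility.* Induct on $\gamma$. Admissibility passes to unions as in Corollary 3.2, since an isomorphism $F\to G$ would also come from an earlier stage. So let $\gamma=\alpha+1$.

Suppose $\beta=\alpha$. Evasiveness and (I) descend from $\alpha$ to $A$. So does (II): by induction, an absolutely simple quotient over $A$ would remain absolutely simple over $\alpha$.

Suppose $\beta<\alpha$. We may assume $\alpha\in A$. The pairs of both stages are admissible over $A\setminus\{\alpha\}$, by induction and the previous case. Proposition 3.1 gives everything required over $A$, except that the germs $F,G$ of stage $\beta$ remain non-isomorphic in case (I).

Suppose they are isomorphic over $A$. Corollary 3.2, applied in the original order, shows that $F$ is absolutely simple over $\gamma$. After rescaling, the isomorphism therefore equals $t_\beta:F\to G$. Extend it to a neighbourhood over $A$. By compactness it agrees with $t_\beta$ on some $F_j$. Its graph on $F_j$ is then a nonzero subobject over $A$ of the graph of $t_\beta$, contrary to (G2). ∎

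Call $B$ *good* if it is closed and nonempty, and every element of $B$ precedes some trivial stage in $B$.

**Lemma 4.2.** Let $B$ be good and let $x\subseteq V$ in $\mathcal A_B$. Then $x$ has subobjects of every dyadic rational dimension in $[0,\delta(x)]$. If $\delta(x)=2^{-n}$, then $x\cong V_n$. Every short exact sequence in $\mathcal A_B$ splits.

*Proof.* All dimensions are dyadic rationals, by (1) and induction. Choose a trivial stage $\gamma\in B$ later than the variables occurring in $x$. For $y\subseteq V$ over $\emptyset$, formula (1) gives
$$\delta(x\cap t_\gamma y)=\max\big(0,\ \delta(x)+\delta(y)-1\big).\tag{6}$$
Here $\delta(y)$ can be any dyadic rational in $[0,1]$. This gives the required subobjects, and also a complement to $x$ in $V$. If $\delta(x)=2^{-n}$, it gives a common complement to $x$ and $V_n$.

If all subobjects of $Y$ and of $Y'$ have complements, so does each $X\subseteq Y\oplus Y'$. Indeed, add a complement of $X\cap Y$ in $Y$ to a complement of the projection of $X$ in $Y'$. Hence all subobjects of $V^n$, and of its subquotients, have complements. ∎

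Put $T_0=\bigcap V_n$. A subobject of $V^2$ defined by matrix units of size at most $2^n$ meets $V_n^2$ in $V_n\otimes P$ for some $P\subseteq k^2$. So $T_0$ is absolutely simple over $\emptyset$, and hence over every closed set.

**Lemma 4.3.** Let $B$ be countable and good, and let $F,G\subseteq V$ be nonzero null germs over $B$. For every $\beta$ there is a pair of flags, evasive over $B$, with intersections $F,G$ and with $s_j\in I_\beta$ for $j\ge1$.

*Proof.* Work over $B$.

*Claim.* Let $Q,Q'\subseteq V$ be nonzero. Suppose given finitely many $Z\subseteq V^2\otimes k^d$, with $d$ allowed to vary, none containing $(Q\oplus0)\otimes p$ or $(0\oplus Q')\otimes p$ for $p\ne0$. Then there are nonzero $P\subseteq Q$ and $P'\subseteq Q'$ with $Z\cap(P\oplus P')^d=0$ for each given $Z$.

Put $H=\operatorname{Hom}(T_0,-)$. By Lemma 4.2, every nonzero object contains some $V_n\cong V_{n+r}^{2^r}$, so its image under $H$ is infinite-dimensional. Since exact sequences split, $H$ takes nonzero morphisms to linear maps of infinite rank.

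Fix $Z$. For $(p,p')\in k^{2d}$ define
$$L_{p,p'}:H(Q)\oplus H(Q')\to H(V^{2d}/Z),\qquad(\varphi,\psi)\mapsto(\varphi,0)\otimes p+(0,\psi)\otimes p' .$$
This map has infinite rank unless $(p,p')=0$. Let $\mathcal L$ be the space of these maps.

We use the standard argument for Amitsur's lemma on locally linearly dependent operators. Choose $v$ with $\dim\mathcal Lv$ maximal, and suppose $Lv=0$ for some $L\in\mathcal L$. If $Lu\notin\mathcal Lv$ for some $u$, then $\dim\mathcal L(v+\lambda u)>\dim\mathcal Lv$ for all but finitely many $\lambda\in k$. So the image of $L$ lies in $\mathcal Lv$. Then $L$ has finite rank, and hence $L=0$.

Thus $(p,p')\mapsto L_{p,p'}v$ is injective for some $v$. This is a Zariski open condition on finite-dimensional spaces of vectors $v$. So one $v=(\varphi,\psi)$, with $\varphi,\psi\ne0$, works for all the given $Z$. As $T_0$ is absolutely simple, the condition says $Z\cap(\varphi T_0\oplus\psi T_0)^d=0$. Compactness gives neighbourhoods $P,P'$ of $\varphi T_0,\psi T_0$ as required. This proves the claim.

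Enumerate the neighbourhoods of $F$ and of $G$. Enumerate as $Z_1,Z_2,\dots$ all $Z_i\subseteq V^2\otimes k^{d_i}$ that contain no $F\otimes p$ or $G\otimes p$ with $p\ne0$. We construct neighbourhoods $F_j$ of $F$ and $G_j$ of $G$ recursively.

Let $Q$ be the intersection of $F_{j-1}$ with the $j$th neighbourhood of $F$, and define $Q'$ likewise. Apply the claim to $Z_1,\dots,Z_j$. Shrink $P,P'$ to a common dimension $s_j\in I_\beta$ with $s_j\le1/j$. Choose neighbourhoods $N\subseteq Q$ of $F$ and $N'\subseteq Q'$ of $G$, each of dimension at most $s_j/j$. By Lemma 4.2 there are $F_j,G_j$ of dimension $s_j$ with
$$N\subseteq F_j\subseteq N+P,\qquad N'\subseteq G_j\subseteq N'+P'.$$
Then $\delta(Z_i\cap E_j^{d_i})\le2d_is_j/j$ for $i\le j$, so the pair is evasive. ∎

### The construction

A *request* consists of a countable set $B\subseteq\mathfrak c$ and two countable families of pp formulas with one free unknown, using only $\Sigma_0\cup\{t_\beta:\beta\in B\}$. There are $\mathfrak c$ requests. List them in length $\mathfrak c$ so that each occurs cofinally often.

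At stage $\beta$, suppose the request has $B\subseteq\beta$ good. Suppose also that the intersections of its two families are nonzero null germs $F,G$ satisfying (I) or (II) over $\beta$. Then put $B_\beta=B$ and use the flags from Lemma 4.3. They remain evasive over $\beta$ by Lemma 4.1 and Corollary 3.2, so they are admissible over $\beta$. In all other cases make the stage trivial.

This defines an iteration of length $\mathfrak c$ with cofinally many trivial stages. So $\mathfrak c$ is good. Every countable subset of $\mathfrak c$ lies in a countable good set, and such a set is bounded because $\operatorname{cf}\mathfrak c>\omega$.

**Proposition 4.4.** Every germ in $V$ over $\mathfrak c$ comes from a germ over a countable good set.

*Proof.* Let $\mathcal F$ be its filter of neighbourhoods. By closing off in $\omega$ steps, choose a countable good $B$ with the following property.

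$(\dagger)$ If $z,z'\subseteq V^n$ are over $B$ and $x^n\cap z\subseteq z'$ for some $x\in\mathcal F$, then this holds for some $x\in\mathcal F$ over $B$.

Let $N$ be the germ over $B$ defined by the members of $\mathcal F$ over $B$. Let $x\in\mathcal F$, and let $y$ be the largest subobject of $x$ over $B$. It suffices to prove $N\subseteq y$.

Suppose not. The image of $N$ in $V/y$ has a simple subobject $T$ over $B$, and $T\not\subseteq x/y$. Let $D$ be its endomorphism algebra over $B$. By Lemma 4.1 and Corollary 3.2, $T$ is $D$-simple over $\mathfrak c$. Here we use property 1 if $D=k$, and property 2 otherwise. Hence
$$\bigcap_{a\in D}a^{-1}\big(T\cap(x/y)\big)=0.$$

By compactness there are $a_1=1,\dots,a_n\in D$ such that the nonzero germ $T^*=(a_1,\dots,a_n)T\subseteq(V/y)^n$ meets $(x/y)^n$ in zero. By compactness again, so does some neighbourhood $z/y^n$ of $T^*$ over $B$. Thus $x^n\cap z\subseteq y^n$.

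By $(\dagger)$, $x_0^n\cap z\subseteq y^n$ for some $x_0\in\mathcal F$ over $B$. The modular law gives $(x_0+y)^n\cap z=y^n$. But $T^*$ lies in both $((x_0+y)/y)^n$ and $z/y^n$. This is a contradiction. ∎

### Conclusion of the proof

Put $\mathcal A=\mathcal A_{\mathfrak c}$ and $R=\operatorname{End}_{\mathcal A}(V)$. By Lemma 4.2, $R$ is regular and every object is a summand of some $V^n$. Therefore
$$R\text{-Mod}\simeq\mathrm{Pro}(\mathcal A)^{\rm op},\qquad\text{Mod-}R\simeq\mathrm{Ind}(\mathcal A).$$

The image of any nonzero idempotent has some $V_n$ as a summand, and $V\cong V_n^{2^n}$. So $R$ is simple and not artinian. It has cardinality $\mathfrak c$, since there are $\mathfrak c$ formulas and the $t_\beta$ are distinct. Left ideals correspond to filters of subobjects of $V$, so they are countably generated by Proposition 4.4.

**Left modules.** Let $E$ be an indecomposable injective left module. A nonzero cyclic submodule corresponds to a germ $F\subseteq V$. Since $E$ is uniform, no quotient of $F$ is a direct sum of two nonzero objects. Replacing $F$ by a nonzero image under a projection $V\cong V_1^2\to V_1$, we may assume $F\subseteq V_1$. By Proposition 4.4, $F$ comes from a countable good set $B$.

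*The germ $F$ is null.* Otherwise all its neighbourhoods have dimension at least $2^{-n}$, for some $n$. Take a trivial stage $\gamma>\sup B$, and $y\subseteq V$ over $\emptyset$ with $\delta(y)=1-2^{-n}$. By (6), $w+t_\gamma y=V$ for every neighbourhood $w$ of $F$ over $B$. So $F$ maps onto $V/t_\gamma y\cong V_{n+1}^2$, a contradiction.

*The germ $F$ has an absolutely simple quotient.* Otherwise, by Corollary 3.2, it has none over any $\beta>\sup B$. The request for $F$ and $F\oplus F\subseteq V_1^2\cong V$ then satisfies (II) at a stage where it is listed. Hence $F\cong F\oplus F$, a contradiction.

Let $T$ be such a quotient. It embeds in $V$, so it too comes from a countable good set. Consider a later stage listing the request for $T$ and $T_0$. At that stage either they are already isomorphic, or (I) holds and they become isomorphic. Thus $E$ is the injective hull of the simple module corresponding to $T_0$. This proves uniqueness.

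**Right modules.** Each decreasing sequence of diagonal matrix units $e_n\in M_{2^n}(k)$ gives a simple object $V/\bigcup_n(1-e_n)V$ of $\mathrm{Ind}(\mathcal A_\emptyset)$. These are $\mathfrak c$ distinct quotients of $V$, and each receives only countably many morphisms from $V$. So they fall into $\mathfrak c$ isomorphism classes.

Let $L,L'$ be two non-isomorphic ones. Then $L\oplus L'$ has exactly four subobjects. It is the quotient of $V^2$ by a chain of subobjects whose codimensions tend to $0$. By Lemma 2.4 and induction along the iteration, it acquires no new finitely generated subobjects, and hence no new subobjects. So $L$ and $L'$ remain simple and non-isomorphic in $\text{Mod-}R$. This proves Theorem A. ∎

## 5. Proof of Theorem B

In this section the field is $\mathbb F_2$. Put $\mu=\beth_\omega$, $\kappa=2^\mu=\mu^{\aleph_0}$ and $\lambda=\kappa^+$.

### Patterns

For finite $b\subseteq\lambda$, put
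$$H_b=\bigotimes_{i\in b}\mathbb F_2^2,\qquad M_b=\operatorname{End}H_b,\qquad o_b=\bigotimes_{i\in b}(1,0).$$
For $b\subseteq b'$, embed $M_b$ in $M_{b'}$ by tensoring with the identity.

A *block* is a pair $(b,q)$ with $b\ne\emptyset$ and $q\in M_b$ a rank one idempotent such that $qo_b\ne0$. This last condition is the source of the left–right asymmetry. Every line in $H_b$ is the image of such a $q$.

A *pattern* is a countable set of blocks whose sets $b$ are pairwise disjoint. Its *support* is the union of these sets. Two patterns *cohere* if only finitely many pairs of distinct blocks, one from each, overlap. The union of finitely many pairwise coherent patterns becomes a pattern after deleting finitely many blocks.

For a pairwise coherent family $\mathcal T$, let $[\mathcal T]$ consist of the patterns contained, up to finitely many blocks, in a finite union of members of $\mathcal T$. This family is again pairwise coherent.

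**Lemma 5.1.** There is a pairwise coherent family $\mathcal P=[\mathcal P]$ with the following properties.

(a) For $\sigma\in\mathcal P$ and $\gamma<\lambda$, only finitely many blocks of $\sigma$ meet both $[0,\gamma)$ and $[\gamma,\lambda)$.

(b) Suppose $\mathcal X\subseteq\mathcal P$ has, for each $\gamma<\lambda$, a member supported in $[\gamma,\lambda)$. Then there are $\sigma_0,\sigma_1,\ldots\in\mathcal X$ with pairwise disjoint supports and $\bigcup_n\sigma_n\in\mathcal P$.

*Proof.* We choose patterns, called *traps*, at the stages $\nu<\lambda$ of cofinality $\omega$. Traps of stage $\nu$ will be supported in $\nu$. For any $\nu<\lambda$, let $\mathcal P_\nu=[\text{traps of stages}<\nu]$.

A *$\nu$-array* is a family $(\sigma_{n,\xi})_{n<\omega,\,\xi<\mu}$ in $\mathcal P_\nu$, with pairwise disjoint supports in $\nu$, such that for each $\gamma<\nu$ all but finitely many rows $n$ are entirely supported in $[\gamma,\nu)$. There are at most $\kappa^\mu=\kappa$ arrays. At stage $\nu$ we treat them in a sequence of length at most $\kappa$.

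Fix $\kappa$ functions $h:\omega\to\mu$, any two of which agree in only finitely many places. They are obtained by coding the initial segments of the elements of $\mu^\omega$.

For the current array, choose $h$ so that the support of each earlier trap meets the supports of only finitely many $\sigma_{n,h(n)}$. This is automatic for traps of earlier stages. A trap of the present stage meets only countably many entries of the array, so it excludes at most $\mathfrak c$ of the functions. There are fewer than $\kappa$ such traps, and $\mathfrak c<\kappa$, so a suitable $h$ exists. Add the trap $\bigcup_n\sigma_{n,h(n)}$.

By induction, each $\sigma_{n,h(n)}$ coheres with all earlier traps and satisfies (a). The choice of $h$ and the condition on rows give the same properties for the new trap. Let $\mathcal P=[\text{all traps}]$.

For (b), choose increasing ordinals $\gamma_\zeta<\lambda$, indexed by $\zeta<\mu\cdot\omega$ (ordinal product), and patterns $\tau_\zeta\in\mathcal X\cap\mathcal P_{\gamma_{\zeta+1}}$ supported in $[\gamma_\zeta,\gamma_{\zeta+1})$. Then $(\tau_{\mu\cdot n+\xi})_{n,\xi}$ is a $\nu$-array for $\nu=\sup\gamma_\zeta$. Its trap is the required union. ∎

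### The ring

Take an ultrafilter on the finite subsets $c\subseteq\lambda$ that contains $\{c:c\supseteq b\}$ for every finite $b$. The ultraproduct $\mathbf M$ of the $M_c$ contains each $M_b$ and acts on the ultraproduct $\mathbf H$ of the $H_c$.

For a pattern $\sigma$, let $p_\sigma\in\mathbf M$ have as its $c$-component the product of the $q$ with $(b,q)\in\sigma$ and $b\subseteq c$. It is a nonzero idempotent. If $\sigma\cup\tau$ is a pattern, then $p_\sigma p_\tau=p_\tau p_\sigma=p_{\sigma\cup\tau}$.

For $I\subseteq\lambda$, let $S_I$ be the subring generated by the $M_b$ with $b\subseteq I$ and the $p_\sigma$ with $\sigma\in\mathcal P$ supported in $I$. Put $S=S_\lambda$, $S_{<\gamma}=S_{[0,\gamma)}$ and $S_{\ge\gamma}=S_{[\gamma,\lambda)}$. Subrings belonging to disjoint sets commute. By Lemma 5.1(a), $S_{<\gamma}$ and $S_{\ge\gamma}$ generate $S$.

**Lemma 5.2.** The ring $S$ is regular. If $I\neq\emptyset$ and $0\ne x\in S_I$, then $xS$ contains some $p_\sigma$ with $\sigma\in\mathcal P$ supported in $I$.

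*Proof.* By coherence, any finite subset of $S_I$ lies in a subring $M_bC$ of the following form. The set $b\subseteq I$ is finite and nonempty. The ring $C$ is generated by $p_{\sigma_1},\dots,p_{\sigma_r}$, where $\bigcup\sigma_i\in\mathcal P$ is a pattern supported in $I\setminus b$. Then $C$ is a finite Boolean ring commuting with $M_b$, so $M_bC$ is semisimple. Hence $S$ is regular.

Let $0\ne x\in M_bC$. Choose an atom $a$ of $C$ with $xa=x'a\ne0$, where $x'\in M_b$. Choose a block $(b,q)$ with $q\in x'M_b$. Then $qa\in xS$. Write
$$a=\prod_{i\in K}p_{\sigma_i}\prod_{i\notin K}(1-p_{\sigma_i}),\qquad\tau=\bigcup_{i\in K}\sigma_i .$$

Since $a\ne0$, each $\sigma_i$ with $i\notin K$ has a block $(b_i,q_i)\notin\tau$. For each distinct block so chosen, add to $\tau$ a block $(b_i,q_i')$ with $q_iq_i'=0$. The resulting pattern $\tau'\in\mathcal P$ satisfies $ap_{\tau'}=p_{\tau'}$. So $\sigma=\tau'\cup\{(b,q)\}$ has $p_\sigma\in xS$. ∎

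### A faithful uniform left module

Put $o=(o_c)\in\mathbf H$, and $v_\sigma=p_\sigma o$ for $\sigma\in\mathcal P$. The condition $qo_b\ne0$ ensures $v_\sigma\ne0$.

If $\sigma\subseteq\tau$, then $v_\tau\in Sv_\sigma$. If also $\tau\setminus\sigma$ is finite, then $Sv_\tau=Sv_\sigma$, because some matrix in $M_b$ takes $qo_b$ back to $o_b$. By coherence, the modules $Sv_\sigma$ therefore form a downward directed family.

Choose a submodule $N\subseteq So$ maximal among those containing no $v_\sigma$. Every nonzero submodule of $L=So/N$ contains the image of some $v_\sigma$, so $L$ is uniform. By Lemma 5.2 every nonzero ideal contains some $p_\sigma$, and $p_\sigma o\notin N$. So $L$ is faithful.

It follows that $S$ is prime. For nonzero ideals $I,J$, take $0\ne v\in IL\cap JL$. By regularity, $v=ev=fv$ for some idempotents $e\in I$ and $f\in J$. Hence $ef\ne0$.

### No uniform right module is faithful

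Let $M$ be a uniform right $S$-module. Call a linearly independent tuple $(m_1,\dots,m_d)$ in $M$ *constrained* if, for every $\gamma<\lambda$, there is a relation $\sum m_iy_i=0$ with $y_i\in S_{\ge\gamma}$ not all zero.

**Step 1: some tuple is constrained.** Suppose not, and fix $0\ne m_0\in M$. We have $|S_{<\gamma}|\le\kappa$ for every $\gamma<\lambda$, and every element of $S$ has countable support. Closing off gives $\nu<\lambda$ of cofinality $\omega_1$ such that no independent tuple in $N=m_0S_{<\nu}$ has a nontrivial relation over $S_{\ge\nu}$.

So multiplication $N\otimes_{\mathbb F_2}S_{\ge\nu}\to M$ is injective. For an idempotent $e\ne0,1$ of $S_{\ge\nu}$, the images of $N\otimes eS_{\ge\nu}$ and $N\otimes(1-e)S_{\ge\nu}$ are nonzero $S$-submodules with zero intersection. This contradicts uniformity.

**Step 2: some single element is constrained.** Take a constrained tuple of least length $d$, and suppose $d>1$. Choose $\gamma_0$ such that $(m_1,\dots,m_{d-1})$ has no nontrivial relation over $S_{\ge\gamma_0}$. Fix a nontrivial relation $(y_i)$ for the full tuple over $S_{\ge\gamma_0}$. Its coefficients lie in some $S_{[\gamma_0,\gamma_1)}$.

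Let $(y_i')$ be any nontrivial relation over $S_{\ge\gamma}$, where $\gamma\ge\gamma_1$. Both $y_d$ and $y_d'$ are nonzero, and they commute. Eliminating $m_d$ gives
$$\sum_{i<d}m_i(y_iy_d'-y_dy_i')=0 ,$$
so $y_iy_d'=y_dy_i'$ for all $i$.

In almost every component of the ultraproduct this is an equation $y_i\otimes y_d'=y_d\otimes y_i'$ between matrices on disjoint tensor factors, with $y_d,y_d'\neq0$. Since the field is finite, there are $c_i\in\mathbb F_2$ with $y_i=c_iy_d$ and $y_i'=c_iy_d'$. The $c_i$ depend only on the fixed relation, and $c_d=1$. Thus the fixed nonzero element $\sum c_im_i$ is killed by $y_d'$. As $\gamma$ was arbitrary, this element is constrained, contradicting $d>1$.

**Step 3: a nonzero ideal annihilates $M$.** Let $m\ne0$ be constrained. By Lemma 5.2, the family $\mathcal X=\{\sigma\in\mathcal P:mp_\sigma=0\}$ satisfies the hypothesis of Lemma 5.1(b). Let $\sigma=\bigcup_n\sigma_n\in\mathcal P$ be the resulting pattern.

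Every generator of $S$ commutes with $p_{\sigma_n}$ for all large $n$. For elements of $M_b$ this holds because the $\sigma_n$ have disjoint supports. For $p_\tau$ it holds because $\tau$ coheres with $\sigma$, so that $\tau\cup\sigma_n$ is a pattern for large $n$. Hence, for any $r\in S$ and large $n$,
$$mrp_\sigma=mrp_{\sigma_n}p_\sigma=mp_{\sigma_n}rp_\sigma=0 .$$

So the nonzero ideal $I=Sp_\sigma S$ annihilates $mS$. By regularity, every element of $MI$ is fixed by an idempotent of $I$. Thus $MI\cap mS=0$, and uniformity gives $MI=0$. This proves Theorem B. ∎
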